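\documentclass[journal,draftclsnofoot,oneside,onecolumn,11pt,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Binary sequence families with ideal arithmetic correlation and low classical correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic binary sequences have two natural correlation functions, the classical one and the arithmetic (with-carry) one of Mandelbaum, Goresky and Klapper. The standard sequences that are ideal for one of them are poor for the other. The arithmetic autocorrelation of an $m$-sequence reaches about half of the period $n$, while the known sequences with ideal arithmetic autocorrelation, such as $\ell$-sequences, have classical autocorrelation $-n$ at the shift $n/2$.

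In this paper we show that ideal arithmetic correlation can be obtained at the cost of constant factors only. An explicit encoding turns any family of $F>N$ binary sequences with period $N$ prime to $10$ and classical correlation less than $N$ into a family of $\lfloor cF\rfloor$ sequences with period $MN$, where $c>0$ and $M$ are absolute constants. All nontrivial arithmetic auto- and crosscorrelations of the new family vanish, and its normalized classical correlation is no larger than that of the given family. In particular, there are families with ideal arithmetic correlation that meet the Welch bound up to a constant factor.
\end{abstract}

\section{Introduction}\label{sec1}
Let $a=(a_i)_{i\in\mathbb Z}$ be a binary sequence with period $n$. We write its terms as signs, with $+1$ for the digit $0$ and $-1$ for the digit $1$. Its shifts are $a^{(\tau)}=(a_{i+\tau})_{i\in\mathbb Z}$, and its imbalance is $|\sum_{i=0}^{n-1}a_i|$. The classical correlation of two such sequences is
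$$C(a,b)=\sum_{i=0}^{n-1}a_ib_i .$$

Mandelbaum \cite{Man} and Goresky and Klapper \cite{GK1,GK2} studied the analogue of $C(a,b)$ in which the sequences are subtracted with carry. Let
$$\sigma(a)=\sum_{i=0}^{n-1}\frac{1-a_i}{2}\,2^i ,$$
and let $w_2(x)$ be the number of ones in the binary expansion of an integer $x\ge0$.

\begin{definition}\label{def1}
The arithmetic correlation of two distinct binary sequences $a,b$ with period $n$ is
$$A(a,b)=\begin{cases}
n-2w_2\big(\sigma(a)-\sigma(b)\big),&\text{if }\sigma(a)>\sigma(b),\\
n-2w_2\big(2^n-1+\sigma(a)-\sigma(b)\big),&\text{if }\sigma(a)<\sigma(b).
\end{cases}$$
\end{definition}

Let $\mathcal F$ be a family of binary sequences with period $n$. A triple $(a,b,\tau)$ with $a,b\in\mathcal F$ is \emph{nontrivial} unless $a$ and $b$ are the same member and $n\mid\tau$. Let $\theta(\mathcal F)$ be the maximum of $|C(a,b^{(\tau)})|$ over all nontrivial triples. We say that $\mathcal F$ has \emph{ideal arithmetic correlation} if $a\ne b^{(\tau)}$ and $A(a,b^{(\tau)})=0$ for all nontrivial triples. The classical correlations cannot all be small: for a family of $F\geq2$ sequences, the Welch bound \cite{Wel} gives
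\begin{equation}\label{welch}
\theta(\mathcal F)\ge n\sqrt{\frac{F-1}{nF-1}}\ge\sqrt{n/2}.
\end{equation}

There is no such restriction on arithmetic correlation. Goresky and Klapper \cite{GK1} obtained ideal families from decimations of $\ell$-sequences, and further examples appear in \cite{WWZ,CENS}. Edemskiy \cite{Ede} characterized the feedback with carry shift registers whose output has ideal arithmetic autocorrelation for every initial state. As far as we know, all binary sequences with ideal arithmetic autocorrelation in the literature satisfy
\begin{equation}\label{half}
a_{i+n/2}=-a_i\quad\text{for all }i.
\end{equation}
Then $C(a,a^{(n/2)})=-n$, so $\theta$ takes the worst possible value.

The known results for sequences with good classical correlation are far from ideal on the arithmetic side. Jing, Zhang and Feng \cite{JZF} determined the arithmetic autocorrelation distribution of binary $m$-sequences, confirming a conjecture of Chen et al.\ \cite{CNSW}; the largest value is $(n-1)/2$. For Legendre sequences and for random sequences, Hofer and Winterhof \cite{HW} and Hofer, M\'erai and Winterhof \cite{HMW} proved the bound $O(n^{3/4}(\log n)^{1/2})$. Chen, Niu and Winterhof \cite{CNW} point out that one wants both correlations to be as small as possible, and that either may be large when the other is small. This leads to the following question.

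\begin{problem}
Can a family of binary sequences have ideal arithmetic correlation and, at the same time, classical correlation of the optimal order $\sqrt n$?
\end{problem}

In this paper we answer this question affirmatively, by a general transfer theorem (Theorem \ref{th3}). There are absolute constants $c>0$ and $M$ such that every family $\mathcal F$ of $F>N$ sequences with period $N$, $\gcd(N,10)=1$ and $\theta(\mathcal F)<N$, can be encoded as a family $\mathcal G$ with period $n=MN$ and ideal arithmetic correlation, where
$$|\mathcal G|\ge\lfloor cF\rfloor,\qquad \frac{\theta(\mathcal G)}{n}\le\frac{\theta(\mathcal F)}{N}.$$
Applied to Gold sequences and their generalizations, it gives, for each fixed $k$, explicit families of order $n^k$ sequences with ideal arithmetic correlation and $\theta=O(k\sqrt n)$ (Theorem \ref{th4}). The constant $M$ is very large, so these results concern orders of magnitude and not practical periods.

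In Section \ref{sec2} we write $A(a,b)$ as a sum of carries and, as a first application, lower the exponent $3/4$ for Legendre sequences to $1/2$. In Section \ref{sec3} we describe the encoding and prove that its arithmetic correlations vanish. In Section \ref{sec4} we estimate its classical correlations and prove the main results.

\section{A carry formula for arithmetic correlation}\label{sec2}
Let $a,b$ be distinct binary sequences with period $n$. For $i\in\mathbb Z$, define the \emph{carry}
$$c_i=c_i(a,b)=a_{i'},\quad\text{where $i'$ is the largest index with $i'\le i$ and $a_{i'}\ne b_{i'}$}.$$
The sequence $(c_i)$ has period $n$, and $c_i(b,a)=c_i(-a,-b)=-c_i(a,b)$. The following lemma is a reformulation of the block formula in \cite[Section 2]{JZF}.

\begin{lemma}\label{le1}
We have $A(a,b)=\sum_{i=0}^{n-1}(a_i-b_i)-\sum_{i=0}^{n-1}c_i$.
\end{lemma}
\begin{proof}
Let $\beta_i=(1+c_i)/2$ and $d_i=(b_i-a_i)/2-\beta_{i-1}+2\beta_i$. Then $d_i=\beta_{i-1}$ if $a_i=b_i$, and $d_i=1-\beta_{i-1}$ otherwise. Hence $d_i\in\{0,1\}$. Moreover
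$$\sum_{i=0}^{n-1}d_i2^i=\sigma(a)-\sigma(b)+(2^n-1)\beta_{n-1},$$
and $\beta_{n-1}=1$ exactly when $\sigma(a)<\sigma(b)$. Therefore $A(a,b)=n-2\sum d_i=\sum(a_i-b_i)-\sum c_i$.
\end{proof}

If $a$ and $b$ both satisfy (\ref{half}), then $c_{i+n/2}=-c_i$, and Lemma \ref{le1} gives $A(a,b)=0$. This explains the known examples.

The next result is not needed later. It uses the same decomposition into patterns as \cite{HW,CNW}, but we add up the patterns before estimating the character sums.

\begin{theorem}\label{th1}
Let $p$ be an odd prime, and let $a$ be the Legendre sequence, with $a_i=\left(\frac ip\right)$ for $p\nmid i$ and $a_0\in\{\pm1\}$. Put $R=\lceil\frac12\log_2p\rceil$. Then
$$|A(a,a^{(\tau)})|\le(R+1)^2(\sqrt p+1)\qquad(1\le\tau\le p-1).$$
\end{theorem}
\begin{proof}
Weil's bound \cite[Theorem 5.41]{LN} states that $|\sum_{x\in\mathbb F_p}\big(\frac{P(x)}p\big)|\le(d-1)\sqrt p$ if $P$ is monic of degree $d$ and not a square. Thus, if some residue modulo $p$ occurs an odd number of times among $t_1,\ldots,t_d$, then
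\begin{equation}\label{weil}
\Big|\sum_{i=0}^{p-1}a_{i+t_1}\cdots a_{i+t_d}\Big|\le d(\sqrt p+1).
\end{equation}
Let $b=a^{(\tau)}$ and $E_l(i)=\prod_{j=0}^{l-1}\frac12(1+a_{i-j}b_{i-j})\in\{0,1\}$. By the definition of the carry,
$$c_i=\sum_{l=0}^{R-1}\frac{a_{i-l}-b_{i-l}}2E_l(i)+c_{i-R}E_R(i).$$
The $l$-th term is an average of signed products, each with an odd number $d\le2l+1$ of factors. By (\ref{weil}), the terms with $l<R$ contribute at most $R^2(\sqrt p+1)$ to $|\sum_ic_i|$.

The last term contributes at most
$$\sum_iE_R(i)=2^{-R}\sum_{S\subseteq\{0,\ldots,R-1\}}\sum_i\prod_{j\in S}a_{i-j}a_{i-j+\tau}.$$
A nonempty proper subset of $\mathbb Z/p\mathbb Z$ is not invariant under translation by $\tau$, so (\ref{weil}) applies to every $S\ne\emptyset$. Hence $\sum_iE_R(i)\le2^{-R}p+2R(\sqrt p+1)\le(2R+1)(\sqrt p+1)$. Now apply Lemma \ref{le1}.
\end{proof}

\section{A construction of sequences with ideal arithmetic correlation}\label{sec3}
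Our sequences are concatenations $\cdots(\varepsilon_0W_0)(\varepsilon_1W_1)\cdots$, where the words $W_k$ are fixed and the signs $\varepsilon_k$ carry the data. We choose the words so that the carries cancel at every shift that does not match each word with itself. We then arrange the signs to handle the remaining shifts. The long run at the end of each word was suggested by the $*$-product in the symbolic dynamics of unimodal maps \cite{DGP}. The signs form an interleaved sequence, in the spirit of \cite{Gong}.

Let $r\ge0$, $G=2^r$, $K=12G$ and $s=r+4$. The set
$$H=\{-8,-7,0,1,2,3,6,7,8,9,10,11\}$$
is a complete residue system modulo $12$. So every integer $k$ has a unique expression
\begin{equation}\label{index}
k=Kx+12\gamma+h\qquad(x\in\mathbb Z,\ 0\le\gamma<G,\ h\in H).
\end{equation}
We call $(\gamma,h,j)$, where $j=k\bmod5$, the \emph{label} of $k$. The labels correspond bijectively to the residues modulo $5K$, and the pairs $(\gamma,h)$ to the residues modulo $K$.

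Let $\gamma_1,\ldots,\gamma_r$ be the binary digits of $\gamma$, written as signs. Fix an injection $H\to\{\pm1\}^4$. The \emph{address} $z=(z_1,\ldots,z_s)$ of $(\gamma,h)$ consists of $\gamma_1,\ldots,\gamma_r$ followed by the image of $h$. We also use the following words and signs, whose subscripts are read modulo $5$.
$$\begin{array}{c|c|c|c}
j&\pi_j&\rho_j&e_j\\\hline
0&{+}{-}{+}{-}{+}{-}&{+}{+}{+}{+}&+\\
1&{+}{-}{+}{-}{+}{+}&{-}{-}{-}{-}&-\\
2&{+}{+}{+}{-}{+}{-}&{+}{+}{+}{-}&-\\
3&{+}{+}{-}{+}{-}{+}&{+}{+}{-}{-}&-\\
4&{+}{+}{-}{-}{+}{-}&{+}{-}{-}{-}&+
\end{array}$$

\begin{definition}\label{def2}
A word system consists of signs $f(\gamma)$ and words $W_{\gamma,h,j}\in\{\pm1\}^L$, one for each label and all of the same length $L$. Each word is the concatenation of a head, a body and a tail, as follows, where $z$ is the address of $(\gamma,h)$.

(1). The head has length $2s+12$. It is
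$$f(\gamma)\cdot(\pi_j,z,\pi_j,z)\ \text{ if }j\ne0,\qquad f(\gamma)\cdot(\pi_0,\pi_0,z_1,-z_1,\ldots,z_s,-z_s)\ \text{ if }j=0.$$

(2). The body consists of one or more cells. A cell is any word of length $9$ whose first two symbols are opposite.

(3). The tail has length $2s+21$. It is
$$e_{j+1}\cdot(z,\rho_{j+1},\underbrace{-,\ldots,-}_{s+16},+).$$
The $s+16$ indicated symbols are called the marker.
\end{definition}

For $k$ with label $(\gamma,h,j)$ we write $W_k=W_{\gamma,h,j}$ and $f_k=f(\gamma)$. Thus $f_kW_k$ begins with $+$, and $e_kW_{k-1}$ ends with $+$.

Suppose that $k\not\equiv k'\pmod{5K}$. The words $f_kW_k$ and $f_{k'}W_{k'}$ have different heads; let $\lambda(k,k')$ be the length of their longest common prefix. The words $e_kW_{k-1}$ and $e_{k'}W_{k'-1}$ have different tails; we write $k\succ k'$ if the first of them has the symbol $+$ at the last position where they differ. Exactly one of $k\succ k'$ and $k'\succ k$ holds.

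\begin{lemma}\label{le2}
(I). Let $a$ and $b$ be periodic sequences, each a concatenation of blocks of the form $\pm W_k$. If a block of $a$ ends at position $i$ and no block of $b$ ends there, then $c_i(a,b)=-b_i$.

(II). Let $5K\nmid t$ and $k_0\in\mathbb Z$. Then
\begin{equation}\label{five}
\sum_{\substack{k\bmod 5K,\ k\equiv k_0\ (\mathrm{mod}\ K)\\ k\succ k+t}}e_k\,\lambda(k,k+t)=0 .
\end{equation}
\end{lemma}
\begin{proof}
(I) There is a change of sign inside each copy of $\pi_j$, inside each pair $(z_l,-z_l)$, at the beginning of each cell, and between the last two symbols of each block. Hence a run of equal symbols that does not meet a marker has length at most $s+12$. (The largest possibility is eight symbols of the last cell, followed by the address and $\rho_{j+1}$.) A maximal run that meets a marker ends just before the last symbol of that block. Therefore a block of $a$ ends at $i$ if and only if
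$$a_{i-1}=a_{i-2}=\cdots=a_{i-s-16}=-a_i,$$
and likewise for $b$.

If $a_i\ne b_i$, then $c_i=a_i=-b_i$. If $a_i=b_i$, then $a$ equals $-b_i$ at all the $s+16$ preceding positions, while $b$ does not. The last disagreement is then one of these positions, and again $c_i=-b_i$.

(II) There are five residues $k$ modulo $5K$ with $k\equiv k_0\pmod K$, one for each value of $j=k\bmod 5$.

(II.1) Suppose that $5\nmid t$. The relation $k\succ k+t$ is decided by the words $\rho_j$, which order the residues modulo $5$ as
$$0\succ2\succ3\succ4\succ1.$$
The number $\lambda(k,k+t)$ is the length of the common prefix of $\pi_j$ and $\pi_{j+t}$. It is $5$ for the pair $\{0,1\}$, $3$ for $\{3,4\}$, $2$ for $\{2,3\}$ and $\{2,4\}$, and $1$ for the other pairs. So the sum in (\ref{five}) is as follows.
$$\begin{array}{c|l|l}
t\bmod5&\text{pairs }(j,j+t)\text{ with }j\succ j+t&\text{sum}\\\hline
1&(0,1),\ (2,3),\ (3,4)&5-2-3=0\\
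2&(0,2),\ (2,4),\ (4,1)&1-2+1=0\\
3&(0,3),\ (3,1)&1-1=0\\
4&(0,4),\ (2,1)&1-1=0
\end{array}$$

(II.2) Suppose that $5\mid t$, so that $K\nmid t$. The relation $k\succ k+t$ is decided by the addresses of $k-1$ and $k+t-1$, and therefore holds for all five residues or for none. Let $y<s$ be the length of the common prefix of the addresses of $k_0$ and $k_0+t$. Then $\lambda(k,k+t)$ is $2(6+y)$ for $j=0$ and $6+y$ for $j\ne0$. Since $2e_0+e_1+e_2+e_3+e_4=0$, the sum vanishes.
\end{proof}

Next we choose the signs. Let $\alpha(x)$ be the sequence with period $4$ and $(\alpha(0),\ldots,\alpha(3))=(+,+,-,-)$. It satisfies $\alpha(x+2)=-\alpha(x)$ and $\alpha(x)\alpha(x+1)=(-1)^x$. For $h\in H$, put
$$\omega_h(x)=\begin{cases}
1,&\text{if }h\in H_0=\{0,1,6,7,8,9\},\\
\alpha(x),&\text{if }h\in\{-8,2,11\},\\
\alpha(x+1),&\text{if }h\in\{-7,3,10\}.
\end{cases}$$

\begin{definition}\label{def3}
Let $N\geq1$ and $\gcd(N,10)=1$. A seed is a list $(u_0,\ldots,u_{G-1})$ of binary sequences with period $2N$, each with sum zero over a period. Its sign sequence $\varepsilon$ is defined, in the notation of (\ref{index}), by
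$$\varepsilon_{Kx+12\gamma+h}=\omega_h(x)\,u_\gamma(x).$$
Its encoding, with respect to a word system, is the sequence $a$ given by
$$a_{kL+i}=\varepsilon_kW_k(i)\qquad(k\in\mathbb Z,\ 0\le i<L).$$
\end{definition}

The sequence $\varepsilon$ has period $4KN$, and $a$ has period
$$n=20KLN.$$
Since $2N\equiv2\pmod4$, we have
\begin{equation}\label{sym}
\varepsilon_{k+2KN}=\varepsilon_k\ \text{ if }h\in H_0,\qquad\varepsilon_{k+2KN}=-\varepsilon_k\ \text{ if }h\notin H_0.
\end{equation}
The shift by $n/2$ moves $a$ by $5\cdot2KN$ blocks. It therefore fixes half of the blocks and negates the other half, so that
\begin{equation}\label{mid}
C(a,a^{(n/2)})=0.
\end{equation}

\begin{theorem}\label{th2}
Let $a$ and $a'$ be the encodings of two seeds, possibly equal, with the same $N$ and the same word system. Let $\tau\in\mathbb Z$ and $b=a'^{(\tau)}$. If $a\ne b$, then $A(a,b)=0$.
\end{theorem}
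\begin{proof}
Let $\varepsilon$ and $\varepsilon'$ be the two sign sequences. For all $\gamma$ and $h$ we have $\sum_{x\bmod4N}\omega_h(x)u_\gamma(x)=0$, by the definition of a seed if $h\in H_0$, and by (\ref{sym}) otherwise. When $k$ runs through the residues modulo $20KN$ in a fixed class modulo $5K$, the number $x$ in (\ref{index}) runs through all residues modulo $4N$, because $\gcd(5,4N)=1$. Hence
\begin{equation}\label{lin}
\sum_{k\bmod20KN}\varphi(k)\,\varepsilon_{k+t}=\sum_{k\bmod20KN}\varphi(k)\,\varepsilon'_{k+t}=0
\end{equation}
for every $t\in\mathbb Z$ and every function $\varphi$ with period $5K$. We call the summands in (\ref{lin}) \emph{linear terms}. Note that a function on $\{\pm1\}^2$ that changes sign when both arguments are negated is a linear form in these arguments.

By (\ref{lin}), $a$ and $b$ have sum zero over a period. By Lemma \ref{le1}, it remains to show that $\sum_{i\bmod n}c_i=0$.

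\smallskip
(I) Case $L\nmid\tau$. No position is the end of a block in both $a$ and $b$. Given $i$, let $k=\lfloor i/L\rfloor$ and $k'=\lfloor(i+\tau)/L\rfloor$. Then $i$ lies in the block $\varepsilon_kW_k$ of $a$ and in the block $\varepsilon'_{k'}W_{k'}$ of $b$. Let $i_0<i$ be the last position before $i$ at which a block of $a$ or of $b$ ends. The positions $i_0+1,\ldots,i$ lie in both of the blocks above. If $a$ and $b$ disagree at one of these positions, then $c_i$ is read off from the two blocks.

Otherwise $c_i=c_{i_0}$. If a block of $a$ ends at $i_0$, then $c_{i_0}=-b_{i_0}$ by Lemma \ref{le2} (I), and $i_0$ still lies in the block $\varepsilon'_{k'}W_{k'}$. If a block of $b$ ends at $i_0$, then by symmetry $c_{i_0}=a_{i_0}$, and $i_0$ still lies in the block $\varepsilon_kW_k$.

In all cases $c_i$ is obtained from $(\varepsilon_k,\varepsilon'_{k'})$ by a rule that depends only on $i\bmod5KL$, and the result changes sign when both signs are negated. So the sum of the carries over block $k$ of $a$ is a sum of linear terms, and (\ref{lin}) gives $\sum c_i=0$.

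\smallskip
(II) Case $\tau=Lt$ with $5K\nmid t$. Put $\delta_k=\varepsilon'_{k+t}$ and $\lambda_k=\lambda(k,k+t)$. The block $\varepsilon_kW_k$ of $a$ faces the block $\delta_kW_{k+t}$ of $b$. Their common prefix has length $\lambda_k<L$ if $f_k\varepsilon_k=f_{k+t}\delta_k$, and length $0$ otherwise. The sum of the carries from the first disagreement to the end of the block is an odd function of $(\varepsilon_k,\delta_k)$, determined by $k\bmod 5K$. It is therefore a sum of linear terms. The common prefix contributes
\begin{equation}\label{prefix}
\frac{\lambda_k}{2}\,(1+f_kf_{k+t}\varepsilon_k\delta_k)\,c_{kL-1}.
\end{equation}
The preceding blocks end with the symbols $e_k\varepsilon_{k-1}$ and $e_{k+t}\delta_{k-1}$, and
\begin{equation}\label{incoming}
c_{kL-1}=\begin{cases}
e_k\varepsilon_{k-1},&\text{if }k\succ k+t,\\
-e_{k+t}\delta_{k-1},&\text{if }k+t\succ k.
\end{cases}
\end{equation}
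Indeed, if the two last symbols differ, both expressions equal $c_{kL-1}$. If they agree, (\ref{incoming}) follows from the definition of $\succ$.

Thus $\lambda_kc_{kL-1}/2$ is also a sum of linear terms. By (\ref{lin}), (\ref{prefix}) and (\ref{incoming}),
$$2\sum_{i\bmod n}c_i=\sum_{\substack{k\bmod20KN\\k\succ k+t}}(f_kf_{k+t}\varepsilon_k\delta_k\varepsilon_{k-1})\,e_k\lambda_k-\sum_{\substack{k\bmod20KN\\k+t\succ k}}(f_kf_{k+t}\varepsilon_k\delta_k\delta_{k-1})\,e_{k+t}\lambda_k .$$
The factors in parentheses depend only on $k\bmod4KN$. The five values of $k$ in a class $k_0\bmod4KN$ represent the five residues modulo $5K$ that are congruent to $k_0$ modulo $K$. So the first sum vanishes by (\ref{five}). The second vanishes by (\ref{five}) with $(k_0,t)$ replaced by $(k_0+t,-t)$.

\smallskip
(III) Case $\tau=Lt$ with $5K\mid t$. Write $t=Kd$ and $\delta_k=\varepsilon'_{k+t}$. Now $\varepsilon_kW_k$ faces $\delta_kW_k$. The set $D=\{k:\varepsilon_k\ne\delta_k\}$ is periodic, and it is nonempty since $a\neq b$. For $k\in D$, let the \emph{gap} $g_k$ be the number of integers strictly between $k$ and the next element of $D$.

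In a block with $k\in D$ the sequences disagree everywhere, so its carries add up to $\frac12(\varepsilon_k-\delta_k)\sum_iW_k(i)$. This expression is zero for $k\notin D$, so its total over $D$ vanishes by (\ref{lin}). In the next $g_k$ blocks the carry keeps the value $e_{k+1}\varepsilon_k$. Since $D$, $g_k$ and $\varepsilon_k$ have period $4KN$, which is prime to $5$, we get
$$\sum_{i\bmod n}c_i=L\,(e_0+\cdots+e_4)\sum_{\substack{k\bmod4KN\\k\in D}}g_k\varepsilon_k .$$
Both $\varepsilon$ and $\delta$ satisfy (\ref{sym}). Hence the translation $k\mapsto k+2KN$ preserves $D$ and the gaps, and the terms with $h\notin H_0$ cancel in pairs.

It remains to treat the terms with $h\in H_0$. For $\nu=Gx+\gamma$, let
$$w=w_\nu=u_\gamma(x),\qquad p=\alpha(x)w,\qquad q=\alpha(x+1)w,$$
and let $\tilde w,\tilde p,\tilde q$ be the same quantities for $\nu+1$. By Definition \ref{def3},
\begin{equation}\label{stage}
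(\varepsilon_{12\nu},\ldots,\varepsilon_{12\nu+14})=(w,\ \underline w,\ p,\ q,\ \tilde p,\ \tilde q,\ w,\ w,\ w,\ \underline w,\ q,\ p,\ \tilde w,\ \tilde w,\ \tilde p).
\end{equation}
The sequence $\delta$ has the same form, with $w'=w'_\nu=u'_\gamma(x+d)$, $p'=\alpha(x+d)w'$ and $q'=\alpha(x+d+1)w'$. We say that a letter \emph{differs} if it is not equal to its primed counterpart.

The indices $12\nu+h$ with $h\in H_0$ are the six places of $w$ in (\ref{stage}). They belong to $D$ exactly when $w$ differs, which we now assume. Only the two underlined places can have a nonzero gap.

(III.1) If $d\equiv0\pmod4$, then $p$ and $q$ differ. Both gaps are $0$.

(III.2) If $d$ is odd, then $pq=(-1)^x=-p'q'$, so exactly one of $p$ and $q$ differs. The gaps are $0$ and $1$, in some order.

(III.3) If $d\equiv2\pmod4$, then $p$ and $q$ do not differ, and each of $\tilde p,\tilde q$ differs exactly when $\tilde w$ does not. The gaps are $4$ and $2$ if $\tilde w$ differs, and $2$ and $4$ otherwise.

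So the six gaps add up to a number $g\in\{0,1,6\}$ that depends only on $d$. The remaining terms therefore have the sum
$$g\sum_{\substack{\nu\bmod4GN\\w_\nu\ne w'_\nu}}w_\nu=\frac g2\sum_{\nu\bmod4GN}(w_\nu-w'_\nu)=0 .$$
Hence $\sum c_i=0$ in all three cases.
\end{proof}

\section{Classical correlation of the encoded sequences}\label{sec4}
Theorem \ref{th2} leaves the signs $f(\gamma)$ and the bodies of the words free. We use this freedom to make the words into mutually orthogonal complementary sets in the sense of Tseng and Liu \cite{TL}. We put $W(i)=0$ for $i<0$ and for $i\ge L$.

\begin{lemma}\label{le3}
For $r=40$ there is an explicit word system with $L<2^{33}$ such that
\begin{equation}\label{orth}
\sum_{\gamma=0}^{G-1}\sum_iW_{\gamma,h,j}(i)\,W_{\gamma,h',j'}(i+l)=0
\end{equation}
unless $h=h'$, $j=j'$ and $l=0$.
\end{lemma}
\begin{proof}
By a \emph{character} we mean the product of a subset of the digits $\gamma_1,\ldots,\gamma_{40}$, viewed as a function of $\gamma$. There are $2^{40}$ characters, and distinct characters are orthogonal. We regard the word system as an array with $60$ rows $(h,j)$ and $L$ columns, whose entries are functions of $\gamma$. Every entry will be a character up to sign.

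Call two distinct places of the array \emph{linked} if they carry the same character up to sign. Apart from the excluded case, the left-hand side of (\ref{orth}) is $G$ times the sum of the relative signs of the linked pairs that lie in rows $(h,j)$ and $(h',j')$ with column displacement $l$. So it suffices to match the linked pairs in couples with the same rows, the same displacement and opposite relative signs.

Take $f(\gamma)=\gamma_1\gamma_2\gamma_3$. The heads have length $100$, and their characters are products of two, three or four digits. The tails have length $109$, and their characters are products of at most one digit. So no place in a head is linked to a place in a tail. The heads and tails therefore contain at most
$$\binom{6000}2+\binom{6540}2<2^{26}$$
linked pairs, each with displacement at most $108$ in absolute value.

Let the body consist of $2^{26}$ segments of $13$ cells each. Then $L=209+117\cdot2^{26}<2^{33}$. The array has fewer than $2^{39}$ places, so an unused character is always available as we fill it. In every row, give each cell the form
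$$(\psi,\ -\psi,\ \psi',\ \psi',\ *,\ *,\ *,\ *,\ *),$$
with two new characters $\psi,\psi'$ for each cell. This is a cell in the sense of Definition \ref{def2}, and its two linked pairs form a couple.

Now assign a separate segment to each linked pair in the heads and tails. Suppose that the pair consists of column $i$ of row $(h,j)$ and column $i+l$ of row $(h',j')$, where $0\le l\le108$, and that its relative sign is $\xi$. Number the columns of the segment from $0$ to $116$. The starred columns are those congruent to $4,\ldots,8$ modulo $9$. Any two five-element subsets of $\mathbb Z/9\mathbb Z$ meet, so there is $y\in\{4,\ldots,8\}$ such that column $y+l\le116$ is also starred. Take a new character $\chi$. Put $\chi$ in column $y$ of row $(h,j)$, and $-\xi\chi$ in column $y+l$ of row $(h',j')$. This creates one linked pair, which forms a couple with the given one.

Finally, fill each remaining starred place with its own new character. No further links arise, and (\ref{orth}) follows.
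\end{proof}

From now on we fix this word system and put
$$M=20KL=240\cdot2^{40}L<2^{81}.$$
We can now prove the transfer theorem.

\begin{theorem}\label{th3}
Let $\gcd(N,10)=1$, and let $\mathcal F$ be any family of $F$ binary sequences with period $N$ and $\theta(\mathcal F)<N$. Let $\kappa$ be the number of distinct imbalances of its members, so that $\kappa\le(N+1)/2$. Then one can construct explicitly from $\mathcal F$ a family $\mathcal G$ of $\lfloor(F-\kappa)/2^{41}\rfloor$ binary sequences with least period $n=MN$ such that

(I). (classical correlation) $\theta(\mathcal G)/n\le\theta(\mathcal F)/N$;

(II). (arithmetic correlation) $\mathcal G$ has ideal arithmetic correlation.
\end{theorem}
\begin{proof}
The family $\mathcal F$ contains at least $(F-\kappa)/2$ disjoint pairs $\{v,v'\}$ of members with equal imbalance. Negating a member does not change $\theta=\theta(\mathcal F)$, so we may assume that $v$ and $v'$ have opposite sums over a period. For each pair, let
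$$u(x)=v_x\ \text{ for even }x,\qquad u(x)=v'_x\ \text{ for odd }x.$$
Since $N$ is odd, $u$ has period $2N$ and sum zero. From these sequences we form $\lfloor(F-\kappa)/2^{41}\rfloor$ seeds of $G=2^{40}$ sequences each, using no pair twice. Let $\mathcal G$ be the family of their encodings.

(I) Let $(a,a',\tau)$ be a nontrivial triple of $\mathcal G$, and let $(u_\gamma)$ and $(u'_\gamma)$ be the seeds of $a$ and $a'$. By (\ref{mid}) we may assume that
\begin{equation}\label{assume}
\text{the two seeds are different, or }\ \tau\not\equiv0\pmod{n/2}.
\end{equation}
There are one or two representations $\tau=Lt+l$ with $|l|<L$, and the numbers $L-|l|$ add up to $L$. Collecting the overlaps of blocks according to their labels, we obtain
\begin{equation}\label{split}
C(a,a'^{(\tau)})=\sum_{(t,l)}\ \sum_{k\bmod5K}R_kS_k,
\end{equation}
where
$$R_k=\sum_iW_k(i)W_{k+t}(i+l),\qquad S_k=\sum_{y\bmod4N}\varepsilon_{k+5Ky}\,\varepsilon'_{k+t+5Ky}.$$

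Fix $(t,l)$. Let $k$ have the label $(\gamma,h,j)$, and write $12\gamma+h+t=Kd+12\gamma'+h'$ as in (\ref{index}). Since $\gcd(5,4N)=1$,
\begin{equation}\label{S}
S_k=\sum_{x\bmod4N}\omega_h(x)\,\omega_{h'}(x+d)\,u_\gamma(x)\,u'_{\gamma'}(x+d).
\end{equation}
Call $k$ \emph{resonant} if the two seeds are the same, $\gamma'=\gamma$ and $2N\mid d$.

(I.1) Suppose that $k$ is not resonant. Split (\ref{S}) into four sums according to $x\bmod4$. In each of them the factors $\omega$ are constant and $x$ runs through all residues modulo $N$. So each is, up to sign, the classical correlation of two members of $\mathcal F$ at the shift $d$. These members are the same only if the seeds are the same, $\gamma'=\gamma$ and $d$ is even. In that case $N\nmid d$, since $k$ is not resonant. Hence $|S_k|\le4\theta$. As $|R_k|\le L-|l|$, all nonresonant terms together contribute at most $5K\cdot L\cdot4\theta=M\theta$ to the absolute value of (\ref{split}).

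(I.2) We show that the resonant terms add up to zero. They occur only when the seeds are the same. The element $h'$ is determined by $h$ and $t$, and $k$ is resonant exactly when
$$t\equiv h'-h\pmod{2KN}.$$
This condition does not involve $\gamma$. When it holds, $d=(t+h-h')/K$ and $S_k=\sum_x\omega_h(x)\omega_{h'}(x+d)$ do not involve $\gamma$ either, and $k+t$ has the label $(\gamma,h',j+t)$.

Now fix $h$ and $j$ and sum over $\gamma$. By Lemma \ref{le3}, the sum of the $R_k$ is zero unless $h'=h$, $5\mid t$ and $l=0$. These three conditions, together with resonance, would give $10KN\mid t$ and hence $\tau\equiv0\pmod{n/2}$. This is excluded by (\ref{assume}).

Therefore $\theta(\mathcal G)\le M\theta$, which is (I).

(II) By (I) we have $\theta(\mathcal G)<n$. So $a\ne a'^{(\tau)}$ for every nontrivial triple, and in particular each member of $\mathcal G$ has least period $n$. Theorem \ref{th2} gives $A(a,a'^{(\tau)})=0$.
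\end{proof}

We apply Theorem \ref{th3} to sums of decimations of an $m$-sequence, and to random sequences.

\begin{theorem}\label{th4}
(I). (optimal order) Let $q=2^m$ with $4\nmid m$, and let $k\ge1$ satisfy $2k\sqrt q+1<q-1$. There is an explicit family $\mathcal G$ of at least $\lfloor q^k/2^{42}\rfloor$ binary sequences with period $n=M(q-1)$ that has ideal arithmetic correlation and satisfies
$$\theta(\mathcal G)\le M(2k\sqrt q+1)=O(k\sqrt n).$$

(II). (exponential size) Let $0<\eta<1$. For every sufficiently large $N$ with $\gcd(N,10)=1$, there is a family $\mathcal G$ of at least $\exp(\eta^2N/21)$ binary sequences with period $n=MN$ that has ideal arithmetic correlation and satisfies $\theta(\mathcal G)\le\eta n$.
\end{theorem}
\begin{proof}
(I) Let $N=q-1$, which is prime to $10$ since $4\nmid m$. Let $\zeta$ be a primitive element of $\mathbb F_q$ and $T:\mathbb F_q\to\mathbb F_2$ the trace. Take the standard family $\mathcal F$ of the $q^k$ sequences
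$$v_x=(-1)^{T(P(\zeta^x))},\qquad P(X)=X+\beta_1X^3+\cdots+\beta_kX^{2k+1}\quad(\beta_1,\ldots,\beta_k\in\mathbb F_q).$$
For $k=1$ and odd $m$ these are Gold sequences \cite{Gold}. A nontrivial correlation in $\mathcal F$ has the form $\sum_{X\ne0}(-1)^{T(Q(X))}$ with $Q(X)=P_1(X)+P_2(\zeta^\tau X)$. The coefficient of $X$ in $Q$ is $1+\zeta^\tau$, so $Q=0$ only if $N\mid\tau$ and $P_1=P_2$. Hence $Q$ has odd degree at most $2k+1$. For such polynomials, Weil's bound \cite[Theorem 5.38]{LN} gives
$$\Big|\sum_{X\in\mathbb F_q}(-1)^{T(Q(X))}\Big|\le(\deg Q-1)\sqrt q .$$
Thus $\theta(\mathcal F)\le2k\sqrt q+1<N$. Since $\kappa\le q/2\le q^k/2$, the claim follows from Theorem \ref{th3}.

(II) Choose $F=\lfloor\exp(\eta^2N/20)\rfloor$ sequences with period $N$ independently and uniformly at random. Every nontrivial correlation has mean zero. Changing one symbol changes an autocorrelation by at most $4$ and a crosscorrelation by at most $2$. The bounded differences inequality \cite{McD} states that a function of independent variables, which changes by at most $\Delta_i$ when the $i$-th variable changes, deviates from its mean by at least $y$ with probability at most $2\exp(-2y^2/\sum\Delta_i^2)$. So the probability that $\theta(\mathcal F)\ge\eta N$ is at most
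$$2F^2N\exp(-\eta^2N/8),$$
which is less than $1$ for large $N$. Apply Theorem \ref{th3} to a family with $\theta(\mathcal F)<\eta N$, and note that $\lfloor(F-\kappa)/2^{41}\rfloor\ge\exp(\eta^2N/21)$ for large $N$.
\end{proof}

\begin{remark}
By (\ref{welch}), the order $\sqrt n$ in Theorem \ref{th4} (I) cannot be improved for fixed $k$, even without any condition on arithmetic correlation. This solves the problem in Section \ref{sec1}. We add three comments.

(I). Condition (\ref{half}) is not necessary for ideal arithmetic autocorrelation, and this can be seen at a moderate length. Take $r=0$, $N=1$, $u_0=(+,-)$ and a body of one cell, so that $L=58$ and $n=13920$. By Theorem \ref{th2}, the encoding has arithmetic correlation zero with each of its shifts other than itself. By (\ref{mid}), it does not satisfy (\ref{half}) with respect to any of its periods.

(II). The term $\kappa$ matters only for small families. If $F>N$, then $\mathcal G$ has at least $\lfloor F/2^{42}\rfloor$ members. If all members of $\mathcal F$ have imbalance $1$, then $\kappa=1$.

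(III). The size of $M$ comes almost entirely from Lemma \ref{le3}, which we have not tried to optimize. We do not know the best constant in $\theta=O(\sqrt n)$ for families with ideal arithmetic correlation. We also do not know whether single sequences of unbounded period can have ideal arithmetic autocorrelation and bounded classical autocorrelation.
\end{remark}

\end{document}
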